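\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Choosing signs]{Choosing signs: a short constructive proof of the
Stone-Yosida and Gelfand representation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the constructive Stone-Yosida
  theorem of Coquand and Spitters. A point of the spectrum is obtained by
  subtracting, for each member of a dense sequence, either its positive or its
  negative part. Total boundedness and density both follow from one finite
  family of approximate distance functions. We need neither formal coverings
  nor a Stone-Weierstrass theorem. The representation theorems for f-algebras
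  and for commutative C*-algebras of operators are deduced.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the constructive form of the theorem of
Stone~\cite{Stone} and Yosida~\cite{Yosida}. Coquand and
Spitters~\cite[Theorem~3]{CS} showed that a separable Riesz space of normable
elements is represented, isometrically and densely, by functions on a compact
metric space. They associate a distributive lattice with the Riesz space,
prove covering lemmas in it, and develop a positivity predicate. A point is
then found by enclosing the values of a dense sequence in small intervals and
passing to the limit. The properties of the lattice and the density statement
are quoted from~\cite{Coquand}. Lubarsky and Richman~\cite{LRbits} later
recast this construction of points in terms of dyadic intervals.

We prove the same theorem directly from the identity
\[ c = (c - b^+) \vee (c - b^-) . \]
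It allows us to subtract from $c$ one of the two parts of $b$ while keeping
the supremum of $c$ above zero. Doing so along a dense sequence produces a
cone, and the cone assigns a Dedekind cut to every element at once. These cuts
add because the cone is closed under addition. No covering, interval
arithmetic or extension by continuity is involved, and we do not even use that
a Riesz space is a distributive lattice.

Section~\ref{sec:riesz} contains the whole proof of the Stone-Yosida theorem.
In Section~\ref{sec:falg} we pass to f-algebras and to the Gelfand theorem.
Section~\ref{sec:choice} shows that countably many binary choices are enough
for the Stone-Yosida theorem.

Our reasoning is constructive in the sense of Bishop~\cite{BB}, and
predicative. As in~\cite{CS}, results that rely on dependent choice are marked
[DC].

\section{Riesz spaces}\label{sec:riesz}

\subsection{General definitions}

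\begin{definition}
  A \emph{Riesz space} is a partially ordered vector space over $\Q$ in which
  any two elements $a, b$ have a least upper bound $a \vee b$. An element
  $1 \geqslant 0$ is a \emph{strong unit} if every element lies below some
  multiple of it.
\end{definition}

We fix a Riesz space $R$ with a strong unit and abbreviate $q \cdot 1$ to $q$.
The letters $p, q, r, \eps, \lambda, \mu$ denote rationals, the last three
strictly positive. Put $a^+ := a \vee 0$, $a^- := (-a) \vee 0$,
$|a| := a \vee (-a)$ and $a \wedge b := -((-a) \vee (-b))$. Translations and
multiplication by $\lambda$ are order automorphisms, so they commute with
$\vee$. This gives
\[ a = a^+ - a^-, \qquad |a| = a^+ + a^-, \qquad a \vee b = b + (a - b)^+ . \]

\begin{definition}
  The \emph{spectrum} $\Sigma$ of $R$ is the set of its
  \emph{representations}: the linear maps $\sigma : R \to \R$ with
  $\sigma(1) = 1$ and $\sigma(a \vee b) = \max(\sigma(a), \sigma(b))$. We write
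  $\hat{a}(\sigma) := \sigma(a)$.
\end{definition}

Representations are monotone and commute with $\wedge$ and $|\cdot|$.

\begin{definition}
  An element $a$ is \emph{normable} if there is a real number $\sup a$ such
  that, for all $q$, we have $\sup a < q$ exactly when $a \leqslant q'$ for
  some rational $q' < q$. We put $\|a\| := \sup |a|$. The space $R$ is
  \emph{separable} if it contains a \emph{dense} sequence $(b_n)$, meaning
  that for all $b$ and $\eps$ there is $n$ with $|b - b_n| \leqslant \eps$.
\end{definition}

For the rest of this section $R$ is separable and all its elements are
normable. We do not assume that it is complete or archimedean. Since
$a \vee b \leqslant q$ says that $a \leqslant q$ and $b \leqslant q$, the
definition gives at once
\begin{equation}\label{eq:sup}
  \sup(a \vee b) = \max(\sup a, \sup b), \qquad
  \sup(\lambda a + q) = \lambda \sup a + q .
\end{equation}

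\subsection{Points}

\begin{lemma}\label{lem:split}
  For all $b$ and $c$ we have
  $\sup c = \max(\sup(c - b^+), \sup(c - b^-))$.
\end{lemma}

\begin{proof}
  As $c - b^- = (c - b^+) + b$, we have
  $(c - b^+) \vee (c - b^-) = (c - b^+) + (0 \vee b) = c$. Now
  use~\eqref{eq:sup}.
\end{proof}

\begin{theorem}\label{thm:point}
  \textup{[DC]} If $r < \sup a$, then $\sigma(a) \geqslant r$ for some
  $\sigma \in \Sigma$.
\end{theorem}

\begin{proof}
  Let $c_0$ be a strictly positive rational multiple of $a - r$ with
  $c_0 \leqslant 1$. Then $\sup c_0 > 0$. Let $(b_n)_{n \geqslant 0}$ be
  dense. By Lemma~\ref{lem:split} we can choose signs successively so that
  \[ c_{n+1} := c_n - b_n^{\pm} \quad \text{satisfies} \quad
     \sup c_{n+1} > 0 . \]
  The sequence $(c_n)$ decreases. The set
  \[ P := \{ x \in R \mid \lambda c_n \leqslant x \text{ for some $n$ and some
     $\lambda > 0$} \} \]
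  contains $a - r$ and has three properties.
  \begin{enumerate}
    \item[(i)] \emph{$P$ is closed upwards and under addition.} If
    $\lambda c_m \leqslant x$ and $\mu c_n \leqslant y$, then
    $(\lambda + \mu) c_{\max(m,n)} \leqslant x + y$.

    \item[(ii)] \emph{$q \in P$ if and only if $q > 0$.} If $q > 0$, then
    $q c_0 \leqslant q$. If $\lambda c_n \leqslant q$, then
    $0 < \sup c_n \leqslant q / \lambda$.

    \item[(iii)] \emph{For all $b$ and $\eps$, either $\eps - b^+ \in P$ or
    $\eps - b^- \in P$.} Take $n$ with
    $|\frac{2}{\eps} b - b_n| \leqslant 1$. Then
    $\frac{2}{\eps} b^{\pm} \leqslant b_n^{\pm} + 1$ for both signs. For the
    sign chosen at step $n$ we get
    \[ c_{n+1} \leqslant 1 - b_n^{\pm} \leqslant 2 - \tfrac{2}{\eps} b^{\pm}
       = \tfrac{2}{\eps} (\eps - b^{\pm}) . \]
  \end{enumerate}

  For $b \in R$ consider the sets of rationals
  \[ L_b := \{ p \mid b - p \in P \}, \qquad
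     U_b := \{ q \mid q - b \in P \} . \]
  Both are inhabited, by (i), (ii) and the strong unit. If $p \in L_b$ and
  $q \in U_b$, then $q - p \in P$, so $p < q$. Conversely, let $p < q$ and
  apply (iii) to $x := b - \frac{p+q}{2}$ and $\eps := \frac{q-p}{2}$. Since
  $\eps - x^+ \leqslant q - b$ and $\eps - x^- \leqslant b - p$, we find that
  $q \in U_b$ or $p \in L_b$. So the two sets define a real number
  \[ \sigma(b) := \sup L_b = \inf U_b . \]

  By (i), $L_b + L_{b'} \subseteq L_{b + b'}$ and
  $U_b + U_{b'} \subseteq U_{b + b'}$. Hence $\sigma$ is additive, and so
  $\Q$-linear. It is monotone by (i), and $\sigma(1) = 1$ by (ii). The numbers
  $\sigma(b^+), \sigma(b^-) \geqslant 0$ have difference $\sigma(b)$, and
  by (iii) their minimum is $0$. Therefore
  $\sigma(b^+) = \max(\sigma(b), 0)$, so $\sigma$ preserves $\vee$. Finally,
  $\sigma(a) \geqslant r$ because $r \in L_a$.
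\end{proof}

In particular $\Sigma$ is inhabited. Also $\sigma(a) \leqslant \sup a$ for
every $\sigma$, since $a \leqslant q$ implies $\sigma(a) \leqslant q$. Thus
\begin{equation}\label{eq:norm}
  \sup_{\sigma \in \Sigma} \sigma(a) = \sup a .
\end{equation}

The plan of keeping a supremum strictly positive through a sequence of choices
is that of~\cite[Theorem~2]{CS}, where one intersects with intervals; here we
subtract instead. The steps imitate the classical fact that a prime ideal
contains $b^+$ or $b^-$, and reading off a real number by comparison with the
rationals is the familiar argument for H\"older's theorem on ordered groups.

\subsection{Spectrum}

Let $(e_n)_{n \geqslant 1}$ be any dense sequence in
$\{ a \mid |a| \leqslant 1 \}$; the elements $(b_n \wedge 1) \vee (-1)$ form
one. As in~\cite{BB, CS} we put
\[ \rho(\sigma, \tau) := \sum_{n \geqslant 1} 2^{-n}
   |\sigma(e_n) - \tau(e_n)| . \]
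The $n$th term is at most $2^{1-n}$. We write $C(\Sigma)$ for the uniformly
continuous real functions on $(\Sigma, \rho)$, with the uniform norm.

\begin{lemma}\label{lem:complete}
  $(\Sigma, \rho)$ is a complete metric space, and each $\hat{a}$ lies in
  $C(\Sigma)$.
\end{lemma}

\begin{proof}
  If $|a - e_n| \leqslant \eps$, then
  $|\sigma(a) - \tau(a)| \leqslant 2 \eps + 2^n \rho(\sigma, \tau)$. So
  $\hat{a}$ is uniformly continuous when $|a| \leqslant 1$, and by scaling for
  all $a$. In particular $\rho(\sigma, \tau) = 0$ implies $\sigma = \tau$. If
  $(\sigma_k)$ is a Cauchy sequence, then so is each $(\sigma_k(a))$. The
  pointwise limit $\sigma$ is a representation, and
  $\rho(\sigma_k, \sigma) \to 0$ because the series tends to $0$ termwise and
  is dominated by $\sum 2^{1-n}$.
\end{proof}

The next lemma says that finitely many elements of $R$ approximate all the
distance functions on $\Sigma$. Lubarsky~\cite{Lubarsky} uses elements of the
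same shape to define distances in a space without points.

\begin{lemma}\label{lem:dist}
  For each $\eps$ there is a finite list $H$ of elements of $R$ such that for
  every $\tau \in \Sigma$ some $h$ in $H$ satisfies
  \begin{equation}\label{eq:dist}
    |\sigma(h) - \rho(\sigma, \tau)| \leqslant \eps \quad
    \text{for all } \sigma \in \Sigma .
  \end{equation}
\end{lemma}

\begin{proof}
  Take $N$ with $1/N + 2^{1-N} \leqslant \eps$ and list the elements
  \[ h = \sum_{n=1}^{N} 2^{-n} \Bigl| e_n - \frac{k_n}{N} \Bigr|, \qquad
     k_1, \ldots, k_N \in \{ -N, \ldots, N \} . \]
  Given $\tau$, pick the $k_n$ with $|\tau(e_n) - k_n / N| \leqslant 1/N$.
  Then $\sigma(h)$ is within $1/N$ of the sum of the first $N$ terms of
  $\rho(\sigma, \tau)$, and the other terms add up to at most $2^{1-N}$.
\end{proof}

We can now prove the Stone-Yosida theorem in the form
of~\cite[Theorem~3]{CS}.

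\begin{theorem}\label{thm:SY}
  \textup{[DC]} Let $R$ be a separable Riesz space with a strong unit whose
  elements are all normable. Then its spectrum $\Sigma$ is a complete and
  totally bounded metric space, $\sup_{\sigma} |\hat{a}(\sigma)| = \|a\|$ for
  every $a \in R$, and the functions $\hat{a}$ form a dense subset of
  $C(\Sigma)$.
\end{theorem}

\begin{proof}
  Completeness is Lemma~\ref{lem:complete}, and the formula for the norm
  is~\eqref{eq:norm} applied to $|a|$.

  \emph{Total boundedness.} Take $\eps$ and $H$ as in Lemma~\ref{lem:dist}.
  For each $h$ in $H$ decide whether $\sup(-h) < -\eps$ or
  $\sup(-h) > -2 \eps$. In the second case Theorem~\ref{thm:point} provides
  $\sigma_h$ with $\sigma_h(h) \leqslant 2 \eps$. Now let $\tau \in \Sigma$
  and let $h$ satisfy~\eqref{eq:dist}. Then $\tau(h) \leqslant \eps$, which
  rules out the first case. So $\sigma_h$ is defined, and
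  $\rho(\sigma_h, \tau) \leqslant \sigma_h(h) + \eps \leqslant 3 \eps$. Hence
  the $\sigma_h$ form a $3 \eps$-net.

  \emph{Density.} Let $f \in C(\Sigma)$ and $\eps$ be given. As $\Sigma$ is
  totally bounded, $|f|$ has a bound $M$. Take $\delta > 0$ such that
  $|f(\sigma) - f(\tau)| \leqslant \eps$ whenever
  $\rho(\sigma, \tau) < 2 \delta$, and an integer $K > 2M / \delta$. Since
  $\rho(\sigma, \tau) < 2 \delta$ or $\rho(\sigma, \tau) > \delta$, we always
  have
  \[ |f(\sigma) - f(\tau)| \leqslant \eps + K \rho(\sigma, \tau) . \]
  Let $\tau_1, \ldots, \tau_m$ be an $\eps / K$-net and put
  \[ g(\sigma) := \min_j \, \bigl( f(\tau_j) + K \rho(\sigma, \tau_j)
     \bigr) . \]
  Every term of this minimum is at least $f(\sigma) - \eps$, and a term with
  $\rho(\sigma, \tau_j) \leqslant \eps / K$ is at most $f(\sigma) + 3 \eps$.
  So $|g - f| \leqslant 3 \eps$. Take rationals $q_j$ within $\eps$ of
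  $f(\tau_j)$ and, by Lemma~\ref{lem:dist}, elements $h_j$ with $\hat{h}_j$
  within $\eps / K$ of $\rho(\cdot, \tau_j)$. Then
  $a := \bigwedge_j (q_j + K h_j)$ satisfies $|\hat{a} - g| \leqslant 2 \eps$,
  whence $|\hat{a} - f| \leqslant 5 \eps$.
\end{proof}

Discarding members of a finite list by an approximate comparison is a standard
constructive device, also used in~\cite{CS}. The formula for $g$ is the one
McShane~\cite{McShane} uses to extend Lipschitz functions.

\section{f-algebras}\label{sec:falg}

The proof of the main theorem is complete. We now recover the consequences
drawn from it in~\cite{CS}. The arguments in this section are standard; we
write them out so that nothing has to be imported.

\begin{definition}
  An \emph{f-algebra} is a Riesz space with a strong unit $1$ and a
  commutative algebra structure, with identity $1$, in which
  $a, b \geqslant 0$ implies $ab \geqslant 0$.
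\end{definition}

\subsection{Multiplication}

\begin{lemma}\label{lem:mult}
  Every representation $\sigma$ of an f-algebra satisfies
  $\sigma(ab) = \sigma(a) \sigma(b)$.
\end{lemma}

\begin{proof}
  Take an integer $N$ with $|a| \leqslant N$. For every $x$,
  \[ N |x| - ax = (N - a) x^+ + (N + a) x^- \geqslant 0, \]
  and the same holds with $-a$ for $a$. So
  $|\sigma(ax)| \leqslant N |\sigma(x)|$. For $x = b - q$ this reads
  $|\sigma(ab) - q \sigma(a)| \leqslant N |\sigma(b) - q|$. Let $q$ tend to
  $\sigma(b)$.
\end{proof}

Together with Theorem~\ref{thm:SY} this gives the following.

\begin{corollary}\label{cor:falg}
  \textup{[DC]} For a separable f-algebra whose elements are normable,
  $a \mapsto \hat{a}$ is a norm-preserving homomorphism of f-algebras onto a
  dense subalgebra of $C(\Sigma)$, and $\Sigma$ is a compact metric space.
\end{corollary}

The map is injective precisely when $\|a\| = 0$ implies $a = 0$. This
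condition is necessary for any embedding into $C(\Sigma)$, and it holds for
operators.

\subsection{Operators}

Consider a complex Hilbert space containing a unit vector. Let $\mathcal{C}$
be a commutative algebra of normable operators on it which contains the
identity, is closed under adjoints, and is complete and separable for the
operator norm. Let $R$ be its Hermitian part, where $A \geqslant 0$ means that
$(Ax, x) \geqslant 0$ for all $x$. For $A \in R$ and real $t > 0$,
\begin{equation}\label{eq:op}
  -t \leqslant A \leqslant t \quad \text{if and only if} \quad
  \|A\| \leqslant t .
\end{equation}
One direction is the Cauchy-Schwarz inequality. For the other, polarization
gives $2 \operatorname{Re} (Ax, y) \leqslant t (\|x\|^2 + \|y\|^2)$, and we
put $y = Ax / t$. In particular the order is antisymmetric and the identity is
a strong unit.

\begin{lemma}\label{lem:op}
  $R$ is a separable f-algebra whose elements are normable, and $\sup |A|$ is
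  the operator norm of $A$.
\end{lemma}

\begin{proof}
  The binomial series $\sqrt{1 - t} = 1 - \sum_{n \geqslant 1} \gamma_n t^n$
  has $\gamma_n \geqslant 0$ and $\sum \gamma_n = 1$; the remainder of this
  last sum after $N$ terms is $4^{-N} \binom{2N}{N} \leqslant (N+1)^{-1/2}$.
  If $0 \leqslant A \leqslant 1$, then by~\eqref{eq:op} the series
  $S := 1 - \sum \gamma_n (1 - A)^n$ converges absolutely in $R$, with
  $S^2 = A$ and $S \geqslant 0$. By scaling, every $A \geqslant 0$ has such a
  square root $S$. Hence $(ABx, x) = (BSx, Sx) \geqslant 0$ for
  $A, B \geqslant 0$.

  Next, $C \geqslant 0$ and $A^2 \leqslant C^2$ imply $A \leqslant C$. Indeed,
  $D := C + \eps$ is invertible in $R$ by the geometric series, since
  $\|1 - D/m\| \leqslant 1 - \eps / m$ for large $m$. From $A^2 \leqslant D^2$
  we get $\|Ax\| \leqslant \|Dx\|$, so $\|A D^{-1}\| \leqslant 1$ and
  $D - A = (1 - A D^{-1}) D \geqslant 0$. Let $\eps$ tend to $0$.

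  Now let $S \geqslant 0$ be a square root of $A^2$. By the last paragraph
  $\pm A \leqslant S$. If $\pm A \leqslant C$, then $C \geqslant 0$ and
  $C^2 - S^2 = (C - A)(C + A) \geqslant 0$, so $S \leqslant C$ by the same
  paragraph. Thus $|A| = A \vee (-A)$ exists, and so does
  $A \vee B = \frac{1}{2} (A + B + |A - B|)$.

  By~\eqref{eq:op}, $\sup A = \|A + N\| - N$ for any integer $N > \|A\|$, and
  $\sup |A| = \|A\|$. The Hermitian parts of a dense sequence in $\mathcal{C}$
  are dense in $R$.
\end{proof}

\subsection{Gelfand representation}

\begin{theorem}\label{thm:Gelfand}
  \textup{[DC]} The spectrum $\Sigma$ of $R$ is a compact metric space, and
  there is a unital isometric $*$-isomorphism from $\mathcal{C}$ onto
  $C(\Sigma, \mathbb{C})$.
\end{theorem}

\begin{proof}
  Corollary~\ref{cor:falg} applies by Lemma~\ref{lem:op}. The map
  $A \mapsto \hat{A}$ is $\Q$-linear and isometric, hence $\R$-linear. For
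  $T = A + iB$ with $A, B \in R$, put $\hat{T} := \hat{A} + i \hat{B}$. This
  defines a unital $*$-homomorphism, and
  $\|T\|^2 = \|T^* T\| = \sup_{\sigma} |\hat{T}(\sigma)|^2$. Its image is
  dense and complete, so it is all of $C(\Sigma, \mathbb{C})$.
\end{proof}

\section{Choice}\label{sec:choice}

Some choice is unavoidable in Theorem~\ref{thm:point}. Without it, a separable
Riesz space of normable elements may fail to have a
representation~\cite{LRzero, Lubarsky}. Our construction chooses only signs,
so it can be run with the principle $\mathrm{AC}_{\omega 2}$ considered
in~\cite{LRbits}: every sequence of inhabited subsets of $\{0, 1\}$ has a
choice function. Here real numbers are understood as Dedekind cuts.

\begin{proposition}
  Theorems~\ref{thm:point} and~\ref{thm:SY} hold with
  $\mathrm{AC}_{\omega 2}$ in place of dependent choice.
\end{proposition}

\begin{proof}
  Only the construction of $(c_n)$ makes infinitely many choices. For finite
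  strings $w$ of signs define $c_w$ by $c_{\emptyset} := c_0$ and
  $c_{w \pm} := c_w - b_n^{\pm}$, where $n$ is the length of $w$. Fix
  $\eps < \sup c_0$. By Lemma~\ref{lem:split}, for each $w$ there is a sign
  $s$ with
  \[ \sup c_{ws} > \sup c_w - 2^{-n-1} \eps . \]
  The strings can be enumerated, so $\mathrm{AC}_{\omega 2}$ selects such a
  sign for all of them. Following the selected signs from the empty string
  gives a sequence with $\sup c_n > \sup c_0 - \eps > 0$.
\end{proof}

With classical logic no choice is needed, since one can take the sign $+$
whenever it is allowed. For classical representation theory without the full
axiom of choice, see Buskes and van Rooij~\cite{BvR}.

\section{Conclusion}

The constructive Stone-Yosida theorem rests on two observations.
Lemma~\ref{lem:split} yields enough points to compute every supremum.
Lemma~\ref{lem:dist} turns this into both total boundedness and density. The
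pointfree spectrum of~\cite{Coquand, CS} remains the appropriate object when
normability, separability or choice is unavailable, but the theorem about
metric spaces can be proved without it.

\end{document}
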